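# The invariant inverse problem of the calculus of variations: global obstructions, generic solution and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crampin and Mestdag proved that a vector field on a Lie algebra is an Euler–Poincaré field if and only if it has a Helmholtz multiplier whose classes in $H^1$ and $H^2$ vanish. We extend this theorem, globally, to every Lie algebroid. For generic vector fields on any Lie algebra we then eliminate the unknown multiplier, reducing the local problem to explicit linear algebra on the space of cocycles. Finally, we show that no effective criterion covers all vector fields. The existence of a regular Lagrangian is undecidable for polynomial data, both in the invariant problem and in the classical Helmholtz–Douglas problem.

## 1. Introduction

### 1.1 The problem

Let $E\to M$ be a Lie algebroid of rank $n$, with differential $\delta$ and cohomology $H^*(E)$. The main examples are $E=TM$ (Euler–Lagrange equations), a Lie algebra $E=\mathfrak g$ (Euler–Poincaré equations), and $E=TQ/G$ for a principal bundle $Q$ (Lagrange–Poincaré equations). All data are smooth.

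Choose a local frame $e_a$ with $[e_a,e_b]=C^c_{ab}e_c$ and anchor fields $\rho_a$. Let $y^a$ be the fibre coordinates and $\partial_a=\partial/\partial y^a$. A second-order system on an open set $U\subset E$ is a vector field
$$\Gamma=y^a\rho_a+\gamma^a\partial_a .$$
In the time-dependent problem we work on $\mathbb R\times U$ and add $\partial_t$ to $\Gamma$. Define matrices
$$(\mathrm{ad}_y)^c_a=y^bC^c_{ba},\qquad (D\gamma)^c_a=\partial_a\gamma^c,\qquad (\rho\gamma)^c_a=\rho_a\gamma^c,$$
$$\psi=\tfrac12(\mathrm{ad}_y+D\gamma),\qquad \lambda=\tfrac12(\mathrm{ad}_y-D\gamma),\qquad \Phi=\Gamma(\psi)-\rho\gamma+[\mathrm{ad}_y,\psi]-\psi^2. \tag{1}$$

The Euler–Lagrange expression of a function $L$ is the frame-independent covector
$$\mathrm{EL}(L)_a=\Gamma(\partial_aL)-\rho_aL-(\mathrm{ad}_y)^c_a\,\partial_cL .$$
We call $L$ a *Lagrangian* for $\Gamma$ if $\mathrm{EL}(L)=0$. It is *regular* if $\operatorname{Hess}L=(\partial_a\partial_bL)$ is everywhere nondegenerate.

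The *Helmholtz conditions* on a symmetric tensor $k=(k_{ab})$ on $U$ are:

- **(H1)** $\partial_ak_{bc}=\partial_bk_{ac}$;
- **(H2)** $\Gamma(k)=\lambda^Tk+k\lambda$;
- **(H3)** $k\Phi$ is symmetric.

Let $\mathcal M(U)$ be their space of solutions. A *multiplier* is an everywhere nondegenerate solution.

When $E=\mathfrak g$ we write $w$ for $y$ and $\gamma$ for $\Gamma$. Then $\gamma$ is the reduction of the left-invariant system $g^{-1}\dot g=w$, $\dot w=\gamma(w)$ on a Lie group $G$, and its Lagrangians are the invariant Lagrangians of that system.

### 1.2 Previous results

Crampin and Mestdag [CM, Theorem 4] proved that a multiplier on $\mathfrak g$ determines classes in $H^1(\mathfrak g)$ and $H^2(\mathfrak g)$, and that it is the Hessian of a Lagrangian exactly when they vanish. Related obstructions appear in [MM, AP]. The extensions to Lagrange–Poincaré equations and to Lie algebroids are proposed at the end of [CM].

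Barbero-Liñán, Farré Puiggalí and Martín de Diego [BFM] treated algebroids whose anchor has constant rank. Their criterion is stated in terms of an unknown Legendre map and produces a local Lagrangian. They also gave a non-variational system satisfying their Helmholtz conditions.

Mestdag and Yasaka [MY] proved a time-dependent version of the cohomological condition for Lie algebras and recast the search for a multiplier as an exterior differential system. Hohloch, Mestdag and Yasaka [HMY] proved a Cartan–Kähler theorem for such systems. Muzsnay [Mu] gave effective conditions in the case $\gamma=0$.

For general $\gamma$, these criteria leave an overdetermined system of partial differential equations to be solved. The classical problem $E=TM$ was solved by Douglas [D] for $n=2$. In higher dimensions only special classes have been solved; see [AT, DP].

### 1.3 New results

The first theorem is global, involves only the multiplier, and needs no assumption on the anchor. The case $U=E=\mathfrak g$ of part 2 is the theorem of [CM].

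**Theorem A.** *Let $E$ be any Lie algebroid, and let $U\subset E$ be open with nonempty, connected, simply connected fibres.*

1. *A tensor $k$ satisfies (H1)–(H3) if and only if $k=\operatorname{Hess}L$ for some $L$ with*
$$\mathrm{EL}(L)=i_y\mu+\nu,\qquad \delta\mu=0,\qquad \delta\nu=\partial_t\mu. \tag{2}$$
*Here $\mu$ and $\nu$ are sections of $\Lambda^2E^*$ and $E^*$. They depend on $t$ only in the time-dependent problem.*
2. *In the autonomous problem, the classes $[\mu]\in H^2(E)$ and $[\nu]\in H^1(E)$ depend only on $k$. The tensor $k$ is the Hessian of a Lagrangian on $U$ if and only if both vanish.*
3. *In the time-dependent problem, the same holds with the single class $[\mu|_{t=0}]\in H^2(E)$.*

Now let $E=\mathfrak g$, with autonomous data. Call a point $w$ *cyclic* if
$$\gamma,\ \psi\gamma,\ \dots,\ \psi^{n-1}\gamma\quad\text{form a basis of }\mathfrak g\text{ at }w .$$
This is a nonempty Zariski-open condition on the 1-jet of $\gamma$ at $w$.

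Let $Z=Z^2(\mathfrak g)\oplus Z^1(\mathfrak g)$ be the space of pairs of cocycles. The 2-coboundaries form a space of dimension $n-\dim Z^1(\mathfrak g)$, so
$$N:=\dim Z=n+\dim H^2(\mathfrak g).$$
Define a linear map $T_w:S^2\mathfrak g^*\to\Lambda^2\mathfrak g^*\oplus\mathfrak g^*$ by $T_wk=(\chi,\nu)$, where
$$\chi(u,v)=k(\psi u,v)-k(u,\psi v),\qquad \nu=k(\gamma,\cdot)-\chi(w,\cdot). \tag{3}$$
We will see that $T_w$ is invertible at cyclic points. By (3), the form $k=K_w(\chi,\nu):=T_w^{-1}(\chi,\nu)$ is then given by the recursion
$$k(\gamma,v)=\chi(w,v)+\nu(v),\qquad k(\psi^{j+1}\gamma,v)=k(\psi^j\gamma,\psi v)+\chi(\psi^j\gamma,v).$$

Regard the entries $K_{ab}$ as $Z^*$-valued functions of $w$. Let $e^c$ be the dual basis and put $\varepsilon^c=(e^c\circ[\cdot,\cdot],0)\in Z$. For $Z^*$-valued functions $f$ define
$$\mathcal D_af=\partial_af+f(\varepsilon^c)K_{ac},\qquad R_{abc}=\mathcal D_aK_{bc}-\mathcal D_bK_{ac}.$$
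Let $F_j(w)\subset Z^*$ be the span of all $\mathcal D_{i_1}\cdots\mathcal D_{i_r}R_{abc}(w)$ with $0\le r\le j$. Let $\mathcal P(w)\subset Z$ be the annihilator of $F_{N-1}(w)$. This space is computed from $\gamma$ by differentiation and linear algebra alone.

Call a cyclic point *ordinary* if $\dim F_0,\dots,\dim F_N$ are constant near it. By semicontinuity of rank, ordinary points are open and dense among cyclic points.

**Theorem B.** *Let $\gamma$ be a vector field on an open subset of any Lie algebra $\mathfrak g$.*

1. *Let $U$ be a connected open set of cyclic points and $w_0\in U$. The map $k\mapsto T_{w_0}k(w_0)$ embeds $\mathcal M(U)$ in $Z$, and its value represents the two obstruction classes of $k$. Hence $\dim\mathcal M(U)\le n+\dim H^2(\mathfrak g)$, and the Hessians of Lagrangians form a space of dimension at most $\dim[\mathfrak g,\mathfrak g]$.*
2. *If $w_0$ is ordinary and $U$ is a small ball about $w_0$, the image of this map is exactly $\mathcal P(w_0)$.*
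3. *The field $\gamma$ has a regular Lagrangian near an ordinary point $w_0$ if and only if there is $p\in\mathfrak g^*$ with*
$$p_c\varepsilon^c\in\mathcal P(w_0),\qquad \det K_{w_0}(p_c\varepsilon^c)\ne0 .$$

In [CM] a multiplier determines cocycles. Theorem B says that generically the cocycles determine the multiplier, and it identifies the cocycles that occur. No analyticity is assumed.

Cyclicity fails for some important fields, such as $\gamma=0$ and the geodesic fields of invariant metrics. The next result shows that it holds for variational fields on every nonabelian Lie algebra. It also shows that every nonzero class really obstructs.

**Theorem C.** *Let $n\ge2$ and $(\mu,\nu)\in Z$, with $(\mu,\nu)\neq0$ if $\mathfrak g$ is abelian. There is a rational vector field $\gamma$ on $\mathfrak g$, without poles and cyclic on a dense open set, which has a positive definite multiplier $k$ with classes $([\mu],[\nu])$. Moreover, $\mathcal M(U)=\mathbb Rk$ for every nonempty connected open set $U$.*

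*In particular, if $([\mu],[\nu])\ne0$, then $\gamma$ has no regular Lagrangian on any nonempty open set.*

The last theorem shows that the problem for arbitrary $\gamma$ contains every linear PDE system with polynomial coefficients. Let $\mathfrak h$ be the three-dimensional Heisenberg algebra.

**Theorem D.** *Let $\Sigma$ be a finite system of linear partial differential equations on $\mathbb R^r$, with coefficients and right-hand sides in $\mathbb Q[x_1,\dots,x_r]$. From $\Sigma$ one can compute integers $s,m$ and a polynomial vector field $\gamma$ with rational coefficients on $\mathfrak g=\mathfrak h^s\oplus\mathbb R^m$ such that the following are equivalent.*

1. *$\Sigma$ has a smooth solution on $\mathbb R^r$.*
2. *$\gamma$ has a regular Lagrangian on $\mathfrak g$.*
3. *$\gamma$ has a multiplier on $\mathfrak g$.*
4. *The corresponding system on the simply connected group $G$ has a regular Lagrangian on $\mathbb R\times TG$, not necessarily invariant or autonomous.*

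*The same equivalences hold for germs at the origin.*

**Corollary E.** *There is a fixed two-step nilpotent Lie algebra on which no algorithm decides whether a polynomial vector field with rational coefficients has a regular Lagrangian.*

*There is a fixed $n$ for which no algorithm decides whether a system $\ddot q=f(q,\dot q)$ on $\mathbb R^n$, with $f$ polynomial over $\mathbb Q$, has a regular Lagrangian.*

*Both statements hold for smooth or real-analytic Lagrangians, and for existence globally or near the origin.*

The corollary concerns a prescribed domain or point, as does the theorem of [CM]. It does not assert undecidability at generic points.

## 2. Proof of Theorem A

We treat both problems together. In the autonomous one, all $t$-derivatives vanish.

**Condition (H1).** This condition holds exactly when $k=\operatorname{Hess}L$ for some $L$. Indeed, under (H1) we can integrate $k$ twice on each simply connected fibre. Requiring $L$ and its fibre derivative to vanish along a local section of $U$ gives a smooth solution over an open subset of $M$. A partition of unity on $M$ glues these solutions without changing the Hessian.

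**Condition (H2).** Fix such an $L$ and put $p_a=\partial_aL$ and
$$m_{ab}=(\rho_a+\psi^c_a\partial_c)p_b-(\rho_b+\psi^c_b\partial_c)p_a-C^c_{ab}p_c .$$
Using $D\gamma=\psi-\lambda$ and $\mathrm{ad}_y=\psi+\lambda$, we obtain
$$\begin{aligned}\partial_b\mathrm{EL}(L)_a&=\Gamma(k_{ab})+\rho_bp_a+(\partial_b\gamma^c)k_{ca}-\rho_ap_b-C^c_{ba}p_c-(\mathrm{ad}_y)^c_ak_{cb}\\&=(\Gamma(k)-\lambda^Tk-k\lambda)_{ab}+m_{ba}.\end{aligned}$$
Thus (H2) says that $\partial_b\mathrm{EL}(L)_a$ is skew. In that case $\partial_c\partial_b\mathrm{EL}(L)_a$ is symmetric in $b,c$ and skew in $a,b$, so it vanishes. The fibres are connected, so (H2) is equivalent to
$$\mathrm{EL}(L)=i_y\mu+\nu$$
for sections $\mu$ of $\Lambda^2E^*$ and $\nu$ of $E^*$. When this holds,
$$m_{ab}=\mu_{ab}. \tag{4}$$

**Condition (H3).** Assume (H1) and (H2). We use the prolongation algebroid of Martínez [Ma], which locally is the product $E\times T\mathbb R^n$. It has a frame $X_a,Y_a$ with anchors $\rho_a,\partial_a$. The brackets are $[X_a,X_b]=C^c_{ab}X_c$, and all other brackets of frame elements vanish. Forms on $E$ pull back to it, compatibly with $\delta$.

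Let $X^a,Y^a$ be the dual frame, and set
$$\Gamma_0=y^aX_a+\gamma^aY_a,\qquad H_a=X_a+\psi^c_aY_c,\qquad \vartheta=p_aX^a,\qquad \mathcal L=\partial_t+\mathcal L_{\Gamma_0}.$$
The Leibniz rule gives
$$\mathcal LX_a=(\mathrm{ad}_y)^c_aX_c-(\rho_a\gamma^c)Y_c,\qquad \mathcal LY_a=-H_a+\lambda^c_aY_c .$$
It follows that
$$\mathcal LH_a=\lambda^c_aH_c+\Phi^c_aY_c,\qquad \mathcal L\vartheta=\delta L+\mathrm{EL}(L)_aX^a=\delta L+i_{\Gamma_0}\mu+\nu .$$

Put $\Omega=\delta\vartheta-\mu$. Then $\Omega(Y_a,H_b)=k_{ab}$, and by (4), $\Omega(H_a,H_b)=m_{ab}-\mu_{ab}=0$. Cartan's formula gives
$$\mathcal L\Omega=\delta\nu-\partial_t\mu-i_{\Gamma_0}\delta\mu .$$
Evaluating this on $(H_a,H_b)$ yields the identity
$$k(u,\Phi v)-k(\Phi u,v)=(\delta\nu-\partial_t\mu)(u,v)-\delta\mu(y,u,v). \tag{5}$$
The right side is affine in $y$, and the fibres of $U$ are open. Hence (H3) holds exactly when $\delta\mu=0$ and $\delta\nu=\partial_t\mu$. This proves part 1.

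**The obstruction.** The functions with Hessian $k$ are $L+\alpha(y)+f$, where $\alpha$ is a section of $E^*$ and $f$ is a function on $M$. Substitution into $\mathrm{EL}$ shows that this change replaces $(\mu,\nu)$ by
$$(\mu+\delta\alpha,\ \nu+\partial_t\alpha-\delta f).$$
Part 2 follows at once, as do the invariance of the class and the necessity in part 3.

For sufficiency in part 3, suppose $\mu|_{t=0}=-\delta\alpha_0$. Take $f=0$ and $\alpha=\alpha_0-\int_0^t\nu\,dt'$. The new $\nu$ is zero. The new $\mu$ is zero because $\delta\nu=\partial_t\mu$. ∎

## 3. Proof of Theorem B

**Invertibility of $T_w$.** Suppose $w$ is cyclic and $T_wk=0$. Then $k(\psi u,v)=k(u,\psi v)$ and $k(\gamma,\cdot)=0$. So $k(\psi^j\gamma,v)=k(\gamma,\psi^jv)=0$ for all $j$ and $v$, and $k=0$. The source and target of $T_w$ both have dimension $n(n+1)/2$, so $T_w$ is invertible.

**Part 1.** Let $k\in\mathcal M(U)$. On a ball in $U$, Theorem A gives $k=\operatorname{Hess}l$ and $(\mu,\nu)\in Z$. With $p=dl$, equations (2) and (4) read
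$$k(\gamma,v)=p([w,v])+\mu(w,v)+\nu(v), \tag{6}$$
$$k(\psi u,v)-k(u,\psi v)=p([u,v])+\mu(u,v).$$
Therefore
$$\sigma(w):=T_wk(w)=(\mu,\nu)+p_c(w)\varepsilon^c .$$
The $\varepsilon^c$ span the coboundaries in $Z$. So $\sigma(w)$ lies in $Z$ and represents the classes of $k$.

Differentiating, and using $k=K(\sigma)$, gives
$$\partial_a\sigma=K_{ac}(\sigma)\,\varepsilon^c. \tag{7}$$
Along any path in $U$ this is a linear ordinary differential equation. Hence $\sigma(w_0)$ determines $\sigma$, and so $k$, on $U$. If $k$ is the Hessian of a Lagrangian, then $\sigma(w_0)$ lies in the span of the $\varepsilon^c$, which has dimension $\dim[\mathfrak g,\mathfrak g]$.

**Part 2.** Equation (7) defines the parallel sections of a connection on $U\times Z$, and $\mathcal D$ is the dual connection. Thus $\partial_a(f(\sigma))=(\mathcal D_af)(\sigma)$ whenever $\sigma$ is parallel. In particular, for parallel $\sigma$ and $k=K(\sigma)$,
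$$R_{abc}(\sigma)=\partial_ak_{bc}-\partial_bk_{ac}. \tag{8}$$
If $k\in\mathcal M(U)$, this expression vanishes with all its derivatives. Hence $\sigma(w_0)\in\mathcal P(w_0)$.

For the converse we use the classical stabilization argument for mixed systems [E]. Put $F_{-1}=0$. The chain $F_{-1}\subset\dots\subset F_N$ has $N+2$ members in a space of dimension $N$. So $F_j=F_{j+1}$ at $w_0$ for some $j\le N-1$. Since $w_0$ is ordinary, this equality holds on a ball $U$, where $F_j$ is a subbundle. By the Leibniz rule $F_j$ is $\mathcal D$-invariant, and so it equals $F_{N-1}$. Its annihilator $\mathcal P$ is therefore a parallel subbundle.

For constant $f\in Z^*$ we have $\mathcal D_bf=f(\varepsilon^c)K_{bc}$, and hence
$$[\mathcal D_a,\mathcal D_b]f=f(\varepsilon^c)R_{abc}.$$
The right side annihilates $\mathcal P$, so the connection on $\mathcal P$ is flat. Every element of $\mathcal P(w_0)$ therefore extends to a parallel section $\sigma$ of $\mathcal P$ over $U$.

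By (8), $k=K(\sigma)$ satisfies (H1), so $k=\operatorname{Hess}l$. Put $p=dl$. By (7), $\sigma-p_c\varepsilon^c$ is a constant $(\mu,\nu)\in Z$. The second equation in (3) now becomes (6), that is, $\mathrm{EL}(l)=i_w\mu+\nu$. By Theorem A, $k\in\mathcal M(U)$.

**Part 3.** By part 1 and Theorem A, $k$ is the Hessian of a Lagrangian on the ball exactly when $\sigma(w_0)$ is a coboundary. It is nondegenerate near $w_0$ exactly when $\det K_{w_0}(\sigma(w_0))\ne0$. Now apply part 2. ∎

**Example.** Let $\mathfrak g=\mathbb C$, regarded as a real abelian algebra, and let $\gamma(w)=iw$. Every $w\ne0$ is cyclic. The functions $|w|^2$, $\operatorname{Re}(w\log w)$ and $\operatorname{Im}(w\log w)$ locally satisfy (2), and their Hessians are independent. So the bound $n+\dim H^2(\mathfrak g)=3$ is attained.

## 4. Proof of Theorem C

The uniqueness argument follows Henneaux's idea [H] for the classical problem.

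For a function $l$ with nondegenerate Hessian $k$, define $\gamma$ by (6), with $p=dl$. By Theorem A, $k$ is a multiplier with the prescribed classes. Put $\Phi'=\gamma(\Phi)+[\lambda,\Phi]$. Any solution $\tilde k$ of the Helmholtz conditions satisfies
$$\gamma(\tilde k\Phi)=\tilde k\Phi'+\lambda^T(\tilde k\Phi)+(\tilde k\Phi)\lambda ,$$
so $\tilde k\Phi'$ is symmetric. It follows that $k^{-1}\tilde k$ commutes with both $\Phi$ and $\Phi'$.

By hypothesis, we can choose $w_0$ and $p(w_0)$ so that the right side of (6) is a nonzero covector at $w_0$. Consider two conditions at $w_0$:

- (a) the point is cyclic;
- (b) only scalar matrices commute with both $\Phi$ and $\Phi'$.

Both are Zariski-open conditions on the 5-jet of $l$. We show that they can be satisfied.

Take $k(w_0)=I$, so that $\gamma(w_0)\neq0$. Write $l^{(j)}$ for the $j$-th derivative of $l$. Differentiating (6) gives
$$\begin{aligned}k\psi&=-\tfrac12l^{(3)}(\gamma,\cdot,\cdot)+\text{terms depending on the 2-jet},\\ k\Phi&=-\tfrac12l^{(4)}(\gamma,\gamma,\cdot,\cdot)+\text{terms depending on the 3-jet},\\ k\Phi'&=-\tfrac12l^{(5)}(\gamma,\gamma,\gamma,\cdot,\cdot)+\text{terms depending on the 4-jet}.\end{aligned}$$
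Contraction with a nonzero vector maps $S^{j+1}\mathfrak g^*$ onto $S^j\mathfrak g^*$. So by changing $l^{(3)}$ we can add any symmetric matrix to $\psi(w_0)$. Adding a large multiple of a symmetric matrix for which $\gamma(w_0)$ is a cyclic vector gives (a).

The matrices $\Phi(w_0)$ and $\Phi'(w_0)$ are symmetric, because $k$ is a multiplier. We can prescribe them successively by choosing $l^{(4)}$ and $l^{(5)}$. Taking $\Phi=\operatorname{diag}(1,\dots,n)$ and $\Phi'$ the all-ones matrix gives (b).

Now let $l=|w|^2+|w|^6+q$, where $q$ is a polynomial of degree at most 5. If the coefficients of $q$ are small, then $\operatorname{Hess}l$ is positive definite everywhere, so $\gamma$ is rational without poles. For generic such $q$, conditions (a) and (b) hold at $w_0$. By rationality they hold on a dense open set.

Let $\tilde k\in\mathcal M(U)$. By (b) and continuity, $\tilde k=fk$ with $f=\operatorname{tr}(k^{-1}\tilde k)/n$. Condition (H1) gives $(\partial_af)k_{bc}=(\partial_bf)k_{ac}$. Contracting with $k^{bc}$ gives $(n-1)\partial_af=0$, so $f$ is constant. The last assertion of the theorem follows from Theorem A, applied on a ball. ∎

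## 5. Proof of Theorem D

We reduce $\Sigma$ first to a closedness problem for 1-forms, then to a problem about conservation laws, and then to the inverse problem. Every construction is effective over $\mathbb Q$, works both globally and for germs at the origin, and preserves real-analyticity of solutions.

### Step 1. From $\Sigma$ to closed 1-forms

**Lemma 1.** *From $\Sigma$ one can compute polynomial maps $f_\alpha:\mathbb R^d\to\mathbb R^{d'}$ and $r_\alpha:\mathbb R^d\to\mathbb R^d$, for $1\le\alpha\le s_0$, with the following property. The system $\Sigma$ is solvable if and only if there is $u:\mathbb R^d\to\mathbb R^{d'}$ such that*
$$u\cdot df_\alpha-r_\alpha\cdot dx\quad\text{is closed for every }\alpha. \tag{9}$$

*Proof.* Introduce the derivatives of the unknowns as new unknowns. We may then assume that $\Sigma$ has unknowns $W_j$ and equations of two kinds:
$$\textstyle\sum_jg_j(x)W_j=h(x),\qquad \partial_{x_i}W_j=W_k .$$

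Adjoin independent variables $t_1,t_2,t_3$ and take unknowns $u_j(x,t)$. Replace each equation of the first kind by
$$\partial_{t_1}\big(\textstyle\sum_jg_ju_j\big)=h. \tag{10}$$
For each equation of the second kind introduce a further unknown $\hat u$, and impose
$$\partial_{t_1}(\hat u-t_3u_k)=0,\qquad \partial_{x_i}u_j-\partial_{t_3}\hat u=0. \tag{11}$$

A solution of $\Sigma$ gives the solution $u_j=t_1W_j$, $\hat u=t_1t_3W_k$ of the new system. Conversely, (11) implies
$$\partial_{x_i}\partial_{t_1}u_j=\partial_{t_3}(t_3\,\partial_{t_1}u_k).$$
So a solution of (10) and (11) gives the solution $W_j=\partial_{t_1}u_j|_{t=0}$ of $\Sigma$.

Collect all the unknowns in a vector $u$. Each equation in (10) and (11) has the form
$$\partial_\xi(g\cdot u)-\partial_{\xi'}(g'\cdot u)=h, \tag{12}$$
where $\xi,\xi'$ are distinct coordinates and the polynomial vectors $g,g'$ are independent of both. Here $(\xi,\xi')=(x_i,t_3)$ for the last equation in (11), and $(\xi,\xi')=(t_1,t_2)$ otherwise.

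For each equation (12), choose a polynomial $\tilde h$ with $\partial_\xi\tilde h=h$. Let $\xi_1,\xi_2,\dots$ be the coordinates other than $\xi,\xi'$, and introduce new unknowns $\tilde u_i$ used only for this equation. Consider the 1-form
$$u\cdot d(\xi'g+\xi g')+\textstyle\sum_i\tilde u_i\,d\xi_i-\tilde h\,d\xi'. \tag{13}$$
Its restriction to each $(\xi,\xi')$-plane is $(g'\cdot u)\,d\xi+(g\cdot u-\tilde h)\,d\xi'$. These restrictions are closed exactly when (12) holds. So closedness of (13) implies (12).

Conversely, suppose (12) holds. Integrate along these planes, starting from $\xi=\xi'=0$, to obtain a function. The $\tilde u_i$ can then be chosen to make (13) equal to the differential of that function.

Finally, rename $(x,t)$ as $x$ and include all the $\tilde u_i$ in $u$. The forms (13) then have the shape (9). ∎

### Step 2. From closed 1-forms to entropies

Let $V_1,\dots,V_s:\mathbb R^m\to\mathbb R^m$ be polynomial maps. As in the theory of conservation laws [FL], but without requiring convexity, call a function $\eta$ an *entropy* if every matrix $\operatorname{Hess}\eta\cdot DV_\alpha$ is symmetric. This is equivalent to closedness of the forms $\nabla\eta\cdot dV_\alpha$, and also to closedness of the forms $V_\alpha\cdot d(\nabla\eta)$.

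Call the family *triangular* if, for one ordering of the coordinates, the $i$-th component of each $V_\alpha$ depends only on the first $i-1$ coordinates.

**Lemma 2.** *From (9) one can compute a triangular family $V_1,\dots,V_s$ with the following properties.*

1. *If (9) is solvable, there is an entropy whose Hessian is everywhere nondegenerate.*
2. *If there is an entropy with $\dim\ker\operatorname{Hess}\eta(0)\le3s$, then (9) is solvable.*

*Proof.* Put $s=s_0+3$. By appending zero components to the $f_\alpha$, arrange that $e:=d+d'>3s$. Put $m=2e$, and use coordinates $a=(x,y)$ and $b=(b_x,b_y)$, both in $\mathbb R^d\times\mathbb R^{d'}$.

Let $v_\alpha(a)=(0,f_\alpha(x))$ and $\bar r_\alpha(a)=(r_\alpha(x),0)$. Define
$$V_\alpha(a,b)=\big(v_\alpha(a),\ Dv_\alpha(a)^Tb+\bar r_\alpha(a)\big)\qquad(1\le\alpha\le s_0),$$
$$V_{s_0+i}(a,b)=(0,S_ia)\qquad(i=1,2,3).$$
Here $S_1=I$, $S_2=\operatorname{diag}(1,\dots,e)$, and $S_3$ is the all-ones matrix. The family is triangular in the order $x,y,b_y,b_x$.

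For the last three maps, the entropy condition says that $\eta_{bb}S_i=0$ and that $\eta_{ab}S_i$ is symmetric. Taking $i=1$ shows that $\eta_{bb}=0$ and that $\eta_{ab}$ is symmetric. Then $\eta_{ab}$ commutes with $S_2$ and $S_3$, so $\eta_{ab}=c(a)I$.

It follows that $\partial\eta/\partial b_i$ depends only on $a_i$, and hence so does $c$. This holds for every $i$, and $e\geq2$, so $c$ is constant. The entropies of the last three maps are therefore exactly the functions
$$\eta=c\,a\cdot b+\beta\cdot b+\varphi(a),\qquad c\in\mathbb R,\quad\beta\in\mathbb R^e. \tag{14}$$

For such $\eta$ and $\alpha\le s_0$, we compute modulo exact forms:
$$\begin{aligned}\nabla\eta\cdot dV_\alpha&=(cb+\nabla\varphi)\cdot dv_\alpha+(ca+\beta)\cdot d(Dv_\alpha^Tb+\bar r_\alpha)\\&\equiv(cb+\nabla\varphi)\cdot dv_\alpha-c\,(Dv_\alpha^Tb+\bar r_\alpha)\cdot da\\&=\nabla_y\varphi\cdot df_\alpha-c\,r_\alpha\cdot dx .\end{aligned} \tag{15}$$

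If $u$ solves (9), then $\eta=a\cdot b+u(x)\cdot y$ is an entropy by (15). Its Hessian has block form $\begin{pmatrix}*&I\\I&0\end{pmatrix}$, so it is nondegenerate.

Conversely, let $\eta$ be an entropy, written as in (14). If $c=0$, the kernel of its Hessian contains all $e>3s$ directions in $b$. So under the hypothesis of part 2 we have $c\ne0$. Restricting (15) to $y=0$ shows that $u(x)=c^{-1}\nabla_y\varphi(x,0)$ solves (9). ∎

### Step 3. From entropies to Lagrangians

On $\mathfrak g=\mathfrak h^s\oplus\mathbb R^m$ use coordinates $(\omega_\alpha,\kappa_\alpha,\zeta_\alpha)_{\alpha\le s}$ and $\tau\in\mathbb R^m$. The only nonzero brackets of basis vectors are $[e_{\omega_\alpha},e_{\kappa_\alpha}]=e_{\zeta_\alpha}$ and their opposites.

By triangularity, the equation
$$\tau=z+\textstyle\sum_\alpha\omega_\alpha V_\alpha(z)$$
has a unique solution $z=z(\omega,\tau)$, and this solution is polynomial. Also, $J=I+\sum_\alpha\omega_\alpha DV_\alpha(z)$ has determinant 1.

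Define the polynomial vector field $\gamma$ by
$$\dot\omega_\alpha=\zeta_\alpha\omega_\alpha,\qquad \dot\kappa_\alpha=-\zeta_\alpha\kappa_\alpha,\qquad \dot\zeta_\alpha=0,\qquad \dot\tau=\textstyle\sum_\alpha\zeta_\alpha\omega_\alpha V_\alpha(z). \tag{16}$$
There is no summation in the first two equations. Applying $\gamma$ to the equation defining $z$ gives $J\gamma(z)=0$, so $\gamma(z)=0$.

**Lemma 3.** *If $\eta$ is an entropy with nondegenerate Hessian, then $\gamma$ has a regular Lagrangian.*

*Proof.* The equation $\mathrm{EL}(l)=0$ reads $\gamma(dl(v))=dl([w,v])$ for all $v\in\mathfrak g$. The function
$$l_0=\textstyle\sum_\alpha(\omega_\alpha\kappa_\alpha+\frac12\zeta_\alpha^2)$$
satisfies it, by the first three equations in (16).

Choose functions $Q_\alpha(z)$ with $dQ_\alpha=V_\alpha\cdot d(\nabla\eta)$, and put
$$F(\omega,\tau)=\eta(z)+\textstyle\sum_\alpha\omega_\alpha\big(\nabla\eta(z)\cdot V_\alpha(z)-Q_\alpha(z)\big).$$
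Differentiating gives
$$dF=\nabla\eta(z)\cdot d\tau-\textstyle\sum_\alpha Q_\alpha(z)\,d\omega_\alpha .$$
All first derivatives of $F$ are functions of $z$, so $\gamma$ annihilates them. Also $dF$ vanishes on $[\mathfrak g,\mathfrak g]$. Thus $\mathrm{EL}(F)=0$, and $l=l_0+F$ is a Lagrangian.

In $\operatorname{Hess}l$, the row of $\kappa_\alpha$ has a single nonzero entry, namely a 1 in the column of $\omega_\alpha$. Expanding along the rows and columns of the $\kappa_\alpha$ and $\zeta_\alpha$ gives
$$\det\operatorname{Hess}l=(-1)^s\det F_{\tau\tau}=(-1)^s\det\big(\operatorname{Hess}\eta(z)\,J^{-1}\big)\neq0 .$$
So $l$ is regular. ∎

**Lemma 4.** *Let $l$ be a function on $\mathfrak g$, or a germ at $0$, whose Hessian $k$ is nondegenerate and satisfies (H3) for the field (16). Then $\eta=l|_{\mathbb R^m}$ is an entropy, and $\dim\ker\operatorname{Hess}\eta(0)\le3s$.*

*Proof.* The subspace $\mathfrak z=\mathbb R^m$ is annihilated by $\mathrm{ad}_w$ and preserved by $D\gamma$. On it,
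$$B:=D\gamma|_{\mathfrak z}=\gamma(J)J^{-1}.$$
Since $\gamma(z)=0$, we have
$$\gamma(J)=\textstyle\sum_\alpha\zeta_\alpha\omega_\alpha DV_\alpha(z),\qquad \gamma(\gamma(J))=\sum_\alpha\zeta_\alpha^2\omega_\alpha DV_\alpha(z).$$
By (1), $\Phi$ preserves $\mathfrak z$, and
$$\Phi|_{\mathfrak z}=\tfrac12\gamma(B)-\tfrac14B^2=\tfrac12\gamma(\gamma(J))J^{-1}-\tfrac34B^2 .$$

Fix $\alpha$ and $\tau$. Set $\omega_\alpha=\zeta_\alpha=\epsilon$, and set all other Heisenberg coordinates to zero. Then $z=\tau+O(\epsilon)$, $J=I+O(\epsilon)$ and $B=O(\epsilon^2)$. Therefore
$$\Phi|_{\mathfrak z}=\tfrac12\epsilon^3DV_\alpha(\tau)+O(\epsilon^4).$$
Restrict (H3) to $\mathfrak z\times\mathfrak z$, divide by $\epsilon^3$, and let $\epsilon\to0$. This shows that $\operatorname{Hess}\eta(\tau)\,DV_\alpha(\tau)$ is symmetric, so $\eta$ is an entropy.

The kernel of $\operatorname{Hess}\eta(0)$ lies in the $k(0)$-orthogonal complement of $\mathfrak z$. That complement has dimension $3s$, because $k(0)$ is nondegenerate. ∎

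### Conclusion of the proof

Lemmas 1, 2 and 3 give $1\Rightarrow2$. Taking the Hessian gives $2\Rightarrow3$, and left translation gives $2\Rightarrow4$.

Either of statements 3 and 4 supplies a function $l$ as in Lemma 4. For statement 3, integrate the multiplier twice.

For statement 4, let $L$ be the given Lagrangian and use a left-invariant frame of $E=TG$. In this frame $\gamma$ and $\psi$ are independent of $t$ and $g$. Hence the matrix $\Phi$ in (1) is the same as on $\mathfrak g$. By (5) with $\mu=\nu=0$, the Hessian of $L$ satisfies (H3). So we may take $l$ to be the restriction of $L$ to the fibre over the identity at $t=0$. This uses no invariance of $L$.

In both cases, Lemmas 4, 2 and 1 give statement 1. ∎

## 6. Proof of Corollary E

We adapt a device of Denef and Lipshitz [DL] so that it produces entire solutions. Let $\mathbb N=\{0,1,2,\dots\}$. For a polynomial $P$ in $r$ variables with integer coefficients, consider the following system $\Sigma_P$ in two unknowns $W$ and $W'$:
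$$\Big(1+\sum_ix_i\partial_{x_i}-\sum_ix_i\Big)W=1,\qquad P(x_1\partial_{x_1},\dots,x_r\partial_{x_r})\,W'=W .$$

Comparing homogeneous parts shows that the first equation has the unique formal solution
$$W=\sum_{i\ge0}\frac{(x_1+\dots+x_r)^i}{(i+1)!}=\sum_{I\in\mathbb N^r}W_Ix^I .$$
This series is entire, and every coefficient $W_I$ is positive. The second equation says that $P(I)W'_I=W_I$ for all $I\in\mathbb N^r$.

If $P$ has a zero in $\mathbb N^r$, then $\Sigma_P$ has no formal solution, and hence no smooth solution near $0$. By Theorem D, the associated second-order system has no smooth regular Lagrangian near the origin, whether invariant or not.

If $P$ has no such zero, then $|P(I)|\ge1$ for all $I$. So $W'=\sum_IW_Ix^I/P(I)$ is entire. The constructions of Section 5 then give a real-analytic regular invariant Lagrangian on all of $TG$.

By the Davis–Putnam–Robinson–Matiyasevich theorem [Mat], there is an integer polynomial $P(j,I)$ for which the set
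$$\{j\in\mathbb N:\ P(j,I)=0\text{ for some }I\in\mathbb N^r\}$$
is not decidable. Carry out the construction with $j$ as a parameter. The numbers of variables, unknowns and equations do not depend on $j$. We obtain one Lie algebra $\mathfrak h^s\oplus\mathbb R^m$ and a computable sequence of polynomial fields $\gamma_j$ on it. The field $\gamma_j$ is variational exactly when $j$ lies outside this undecidable set. This proves the first statement.

Finally, $\mathfrak g$ is two-step nilpotent. In exponential coordinates $q$ on $G$, the left-invariant system therefore reads
$$\ddot q=\gamma_j(w)+\tfrac12[q,\gamma_j(w)],\qquad w=\dot q-\tfrac12[q,\dot q].$$
This is a polynomial system over $\mathbb Q$ in the fixed dimension $n=3s+m$, which proves the second statement. ∎
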